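# Curves That Hide Their Insides

Claude

*Autonomous unpublished manuscript*

**Abstract.** How hard is it to tell whether a point lies inside a polynomial time computable Jordan curve? Chou and Ko introduced this membership problem in 1995, and its complexity has been known only to lie between $\mathrm{UP}$ and $\mathrm{P}^{\mathrm{MP}}$. We show that it is captured by the counting class $\mathrm{SPP}$. A language reduces to the membership problem of some such curve exactly when it is in $\mathrm{SPP}$. When the curve is part of the input, the problem is complete for promise $\mathrm{SPP}$. It follows that all regions bounded by such curves can be drawn in polynomial time if and only if $\mathrm{P}=\mathrm{NP}=\mathrm{SPP}$. We also determine the complexity of analytic square roots on these regions, and we show that no computable time bound suffices for their shortest paths.

## 1 Introduction

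A Jordan curve divides the plane into an inside and an outside. Suppose that an efficient algorithm gives the position of a particle tracing the curve, and that we are handed a point at distance at least $2^{-n}$ from the curve. The *membership problem* is to say on which side the point lies. The particle may wind around the point exponentially many times in each direction, so we cannot afford to follow it.

Chou and Ko [4] proved that winding numbers of polynomial time closed curves have the full complexity of $\#\mathrm{P}$. Their hard curves cross themselves. For Jordan curves they obtained only a lower bound from unambiguous nondeterminism. The best bounds known to us, recorded by Ko and Yu [11, 12], are $\mathrm{UP}$ from below and $\mathrm{P}^{\mathrm{MP}}$ from above, where $\mathrm{MP}$ is the class defined by the middle bit of a $\#\mathrm{P}$ function. Ko and Yu [11] also gave a $\mathrm{P}^{\mathrm{NP}}$ upper bound when the inverse of the parametrization has a polynomial modulus of continuity.

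This paper identifies the missing class as $\mathrm{SPP}$, which consists of the languages whose characteristic function is a difference of two $\#\mathrm{P}$ functions [6]. For each $A\in\mathrm{SPP}$, our main theorem provides a plane curve $\mathbf\Gamma$ with the following properties.

1. $\mathbf\Gamma$ is a *Jordan curve of finite length*.
2. $\mathbf\Gamma$ has a Lipschitz, *polynomial time computable parametrization*.
3. $\mathbf\Gamma$ *can be drawn in polynomial time*, that is, it is polynomial time computable as a pointset.
4. $\mathbf\Gamma$ *hides* $A$. From $k$ we can compute, in polynomial time, a point $z_k$ and a positive lower bound on its distance from $\mathbf\Gamma$, and $z_k$ is inside $\mathbf\Gamma$ if and only if $k\in A$.

We work in the bit model of Ko and Friedman [9, 10]. Drawing is meant in the sense of [2, 3].

The key idea comes from Gu, Lutz, and Mayordomo [8]. They let a particle go back and forth along a segment, and they separated the strands of its path by an amount exponentially small in the running time of a Turing machine. An algorithm for their curve needs the outcome of the computation only at precisions that pay for running it. In their work the hidden information is *whether* the strands separate. Here the strands always separate, and what is hidden is the *order* in which they lie. We take a loop of the kind used by Chou and Ko, with one turn for each computation path, and untangle it at a doubly exponentially small scale. The topological reason that this is possible is Sieklucki's theorem [14] that circle maps of degree $0$ or $\pm1$ can be approximated by embeddings in the plane. We need an explicit version, which we prove directly.

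The matching upper bound is a routine count of ray crossings. Together the two bounds give the following.

1. The languages that reduce to membership problems of polynomial time Jordan curves are exactly those in $\mathrm{SPP}$. With the curve as part of the input, the problem is complete for promise $\mathrm{SPP}$.
2. Membership is solvable in polynomial time for all Jordan curves that are polynomial time computable both as parametrizations and as pointsets if and only if $\mathrm{P}=\mathrm{SPP}$.
3. The closed regions bounded by polynomial time Jordan curves can all be drawn in polynomial time if and only if $\mathrm{P}=\mathrm{NP}=\mathrm{SPP}$.

In particular, graph isomorphism, which is in $\mathrm{SPP}$ [1], reduces to membership in one fixed Jordan domain. Also, the $\mathrm{P}^{\mathrm{NP}}$ bound of [11] extends to all curves only if $\mathrm{SPP}\subseteq\mathrm{P}^{\mathrm{NP}}$, an inclusion that fails relative to an oracle [7]. Section 6 describes one equivalence that we do not obtain.

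We also settle two related points left open by Ko and Yu.

I. The square root problem, which they placed between $\mathrm{P}^{\oplus\mathrm{P}}$ and $\mathrm{P}^{\mathrm{MP}}$ [12], has exactly the complexity of $\oplus\mathrm{P}$.

II. They noted that no fixed upper bound was known for shortest paths in general polynomial time Jordan domains [11]. We show that there is no computable one for the lengths of these paths.

## 2 Curves, Domains, and Counting Classes

Distances in $\mathbb R^2$ are taken in the maximum norm, and lengths of paths are Euclidean. The precision parameters $n$ and $r$ are written in unary. We identify strings with positive integers $k$ and write $|k|$ for the binary length of $k$.

A function $\gamma$ from a compact rational interval to $\mathbb R^2$ is *polynomial time computable* if the following two conditions hold. They are equivalent to the usual definition by oracle machines [9].

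- There is a polynomial $q$, called a *modulus*, such that $|t-t'|\le2^{-q(r)}$ implies $|\gamma(t)-\gamma(t')|\le 2^{-r}$.
- Given a rational $t$ and $r$, a rational point within $2^{-r}$ of $\gamma(t)$ can be computed in polynomial time.

If such a $\gamma$ takes the same value at the two endpoints and is otherwise one-to-one, its range $\Gamma$ is a *polynomial time Jordan curve*. The bounded component $S$ of $\mathbb R^2\setminus\Gamma$ is a *polynomial time Jordan domain*. The winding number of $\gamma$ is $\pm1$ about points of $S$ and $0$ about points outside $\overline S$.

A compact set $E$ is *polynomial time computable as a pointset* if it has a polynomial time *pixel test*. This is an algorithm that takes a rational point $z$ and $r$, outputs $1$ if $d(z,E)\le2^{-r}$, and outputs $0$ if $d(z,E)\ge2^{1-r}$. It may give either answer in between.

**Definition.** Let $\Gamma$ be a polynomial time Jordan curve with inside $S$.

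1. The *membership problem* $\mathrm{MEM}(\Gamma)$ is to decide whether $z\in S$, given a rational point $z$ and an $n$ with $d(z,\Gamma)\ge2^{-n}$. Such pairs $(z,n)$ are *legal*.
2. $S$ is *P-recognizable* [4] if a polynomial time algorithm is correct on all legal pairs.
3. A language *reduces* to $\mathrm{MEM}(\Gamma)$ if it is decided by a polynomial time oracle machine that asks only legal queries to $\mathrm{MEM}(\Gamma)$.
4. In the *uniform membership problem*, the input also contains a program and a number $c$ in unary. The program is promised to compute a parametrization $\gamma:[0,4]\to\mathbb R^2$ of a Jordan curve, with modulus $(c+r)^D$ and running time $(c+r+\mathrm{size}(t))^D$. Here $D$ is any sufficiently large fixed constant.

A function $g$ is in $\mathrm{GapP}$ if
$$g(k)=\sum_{j=1}^{N_k}\varepsilon(k,j), \tag{2.1}$$
where $N_k=2^{p(|k|)}$ for a polynomial $p$, and $\varepsilon(k,j)\in\{-1,0,1\}$ is computable in polynomial time. This class is closed under subtraction, under uniform sums of exponentially many terms, and under uniform products of polynomially many factors [6].

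A language is in $\mathrm{SPP}$ if its characteristic function is in $\mathrm{GapP}$. A promise problem is in $\mathrm{prSPP}$ if some $g\in\mathrm{GapP}$ is $1$ on its yes-instances and $0$ on its no-instances. A language is in $\oplus\mathrm{P}$ if it is the set of $k$ at which a sum (2.1) with $\varepsilon\in\{0,1\}$ is odd. We have $\mathrm{UP}\subseteq\mathrm{SPP}\subseteq\oplus\mathrm{P}$ [6] and $\oplus\mathrm{P}^{\oplus\mathrm{P}}=\oplus\mathrm{P}$ [13].

## 3 An Efficiently Computable Curve That Hides Its Inside

We first define the curve $\mathbf\Gamma$, then explain the definition informally, and then verify its properties. Parts (1) and (2) of the construction are general and will be used again later.

**Construction 3.1.**

(1) Let $Q=[-2,2]^2$. A *detour* is a one-to-one continuous path $\beta:[0,1]\to Q$ from $(-2,2)$ to $(2,2)$ that meets $\partial Q$ only at these two points. Let $\hat\beta$ be the Jordan curve that follows $\beta$ and returns along the top side of $Q$.

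A sequence $\beta_1,\beta_2,\dots$ of detours is *feasible* if two conditions hold. First, $\beta_k$ is $2^{m(|k|)}$-Lipschitz for some polynomial $m$ with coefficients in $\mathbb N$. Second, $\beta_k(t)$ can be computed to within $2^{-r}$ in polynomial time from $k$, $r$, and a rational $t$.

(2) Given a feasible sequence, let
$$a_k=\frac1{k+1},\qquad \ell_k=\frac1{k(k+1)},\qquad s_k=2^{-2|k|-m(|k|)-4},$$
$$z_k=(a_k+2s_k,\,-2s_k),\qquad \Phi_k(z)=z_k+s_kz .$$
The intervals $I_k=[a_k,a_k+\ell_k]$ tile $(0,1]$. The *assembly* of the sequence is the following function $\gamma:[0,4]\to\mathbb R^2$.

- $\gamma(0)=(0,0)$.
- On the first half of $I_k$, $\gamma$ is $\Phi_k\circ\beta_k$, linearly reparametrized.
- On the second half of $I_k$, $\gamma$ moves at constant speed from $(a_k+4s_k,0)$ to $(a_k+\ell_k,0)$.
- On $[1,4]$, $\gamma$ moves at unit speed from $(1,0)$ through $(1,1)$ and $(0,1)$ to $(0,0)$.

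(3) Let $e:\mathbb R\to\partial[-1,1]^2$ go counterclockwise around the square at constant speed, with period $1$ and $e(0)=(0,1)$. Thus $e(\tfrac18)=(-1,1)$ and $e(-\tfrac18)=(1,1)$. We use $(\theta,\rho)\mapsto\rho\,e(\theta)$ as polar coordinates.

(4) Let $N\geq 1$, and let $\varepsilon_1,\dots,\varepsilon_N\in\{-1,0,1\}$ have sum $g\in\{0,1\}$. Put $L=2N+1$ and $K=3N+2$. Define $\theta:[0,K]\to\mathbb R$ by linear interpolation between the values
$$\begin{aligned}
\theta(0)&=\tfrac18,\\
\theta(j)&=j &&(1\le j\le N+1),\\
\theta(N+1+j)&=N+1+\varepsilon_1+\dots+\varepsilon_j &&(1\le j\le N),\\
\theta(L+j)&=N+1+g-j &&(1\le j\le N),\\
\theta(K)&=g-\tfrac18 .
\end{aligned}$$
For a *width* $w$ with $0\le w\le\frac1{8N}$, let
$$\eta(\tau)=(2g-1)\,\frac{\min\{\tau,L\}}{4L},\qquad \rho(\tau)=1+w\,\bigl(\eta(\tau)-\theta(\tau)\bigr).$$
The path $\beta^w$ has three parts.

- The *entry stem*, for $\tau\in[-1,0]$, is the segment from $2e(\tfrac18)$ to $\rho(0)e(\tfrac18)$.
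- The *coil*, for $\tau\in[0,K]$, is $\rho(\tau)e(\theta(\tau))$.
- The *exit stem*, for $\tau\in[K,K+1]$, is the segment from $\rho(K)e(-\tfrac18)$ to $2e(-\tfrac18)$.

Finally, rescale the parameter interval linearly to $[0,1]$.

(5) Let $A\in\mathrm{SPP}$, and write its characteristic function in the form (2.1). Let $\beta_k$ be the path $\beta^w$ given by
$$N=N_k,\qquad \varepsilon_j=\varepsilon(k,j),\qquad w=\frac{2^{-N}}{8N}.$$
Let $\mathbf\Gamma$ be the range of the assembly of these paths.

Informally, $\mathbf\Gamma$ is the boundary of the unit square with one small pendant hanging below it for each $k$. At low precision every pendant looks the same, namely a square attached by two stems. The particle comes down one stem and goes around the square about $N+1$ times. It then makes one forward turn, one backward turn, or one pause for each computation path. After about $N+1$ backward turns it leaves by the other stem. Each turn begins at a known point, so locating the particle requires only one computation path.

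At precision about $2^{-N}$ the strands come apart. The term $-\theta$ in $\rho$ winds them into a thin spiral band, and the term $\eta$ separates them within the band. The returning strand runs along the outer side of the outgoing strands if $g=1$, and along their inner side if $g=0$. Choosing the side requires the sum $g$, but at this precision there is time to add up all $N$ terms.

**Theorem 3.2** (main theorem). *Let $A\in\mathrm{SPP}$, and let $\mathbf\Gamma$, $z_k$, and $s_k$ be as in Construction 3.1.*

1. *$\mathbf\Gamma$ is a Jordan curve with a Lipschitz, polynomial time computable parametrization. In particular, it has finite length.*
2. *$\mathbf\Gamma$ is polynomial time computable as a pointset.*
3. *For every $k$, $d(z_k,\mathbf\Gamma)\ge s_k/2$, and $z_k$ is inside $\mathbf\Gamma$ if and only if $k\in A$.*

We begin with the general properties of assemblies.

**Lemma 3.3.** *The assembly $\gamma$ of a feasible sequence is a $2$-Lipschitz, polynomial time computable parametrization of a Jordan curve $\Gamma$. If $z$ is in the interior of $Q$ and not on $\beta_k$, then*
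$$d(\Phi_k(z),\Gamma)\ge s_k\,d\bigl(z,\ \mathrm{range}(\beta_k)\cup\partial Q\bigr),$$
*and $\Phi_k(z)$ is inside $\Gamma$ if and only if $z$ is inside $\hat\beta_k$.*

*Proof.* Since $\ell_k\ge2^{-2|k|}$, we have $4s_k\le\ell_k/4$. Hence the boxes
$$\Phi_k(Q)=[a_k,a_k+4s_k]\times[-4s_k,0]$$
are pairwise disjoint. The curve is the boundary of the unit square, with the top side of each box replaced by an arc through the interior of that box. So $\gamma$ is one-to-one on $[0,4)$, and the distance estimate holds.

The speed of $\gamma$ is at most $2s_k2^{m(|k|)}/\ell_k\le\frac18$ on the first half of $I_k$ and at most $2$ on the second half. As $\gamma(a_k)=(a_k,0)$, it follows that $\gamma$ is $2$-Lipschitz on all of $[0,4]$.

A rational $t\in(0,1]$ lies in $I_k$ for $k=\lfloor1/t\rfloor$, and $|k|$ is at most the size of $t$. Feasibility therefore lets us evaluate $\gamma(t)$ in polynomial time.

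For the last assertion, straighten every detour other than the $k$th by a linear homotopy within its own box. This is a continuous homotopy because the boxes shrink to a point, and it avoids $\Phi_k(z)$. The boundary of the unit square has winding number $0$ about $\Phi_k(z)$. So the winding number of $\gamma$ about $\Phi_k(z)$ equals that of $\hat\beta_k$ about $z$. ∎

The next facts are read off from part (4) of the construction.

**Observation 3.4.**

1. *$\theta>\frac18$ on $(0,L]$, and $\theta$ is strictly decreasing on $[L,K]$.*
2. *$\eta$ is strictly monotone on $[0,L]$ and constant on $[L,K]$. Its values lie in an interval of length $\frac14$, and $|\eta|\le\frac14$.*
3. *$|\eta-\theta|\le4N$. Hence $\frac12\le\rho\le\frac32$ and $|\beta^w(t)-\beta^0(t)|\le4Nw$ for all $t$.*
4. *The speed with respect to $\tau$ is less than $14$, so $\beta^w$ is $100N$-Lipschitz.*
5. *The range of $\beta^0$ consists of $\partial[-1,1]^2$ and the two segments from $(\pm1,1)$ to $(\pm2,2)$.*

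The following lemma is where the hypothesis $g\in\{0,1\}$ is used.

**Lemma 3.5.** *If $0<w\le\frac1{8N}$, then $\beta^w$ is a detour. The origin is at distance at least $\frac12$ from it, and the origin is inside $\hat\beta^w$ if and only if $g=1$.*

*Proof.* By Observation 3.4(3), the path stays at distance at least $\frac12$ from the origin and meets $\partial Q$ only at its ends. We check that it is one-to-one. Write $h=\eta-\theta$, so that $\rho=1+wh$.

*The coil does not meet itself.* Suppose that $\tau$ and $\tau'$ give the same point. Then $\theta(\tau)-\theta(\tau')$ is an integer and $h(\tau)=h(\tau')$. Hence
$$\theta(\tau)-\theta(\tau')=\eta(\tau)-\eta(\tau').$$
The right side has absolute value at most $\frac14$, so both sides are $0$. Equality of the values of $\eta$ implies that $\tau=\tau'$ or that $\tau,\tau'\in[L,K]$. In the second case, equality of the values of $\theta$ gives $\tau=\tau'$.

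*The coil meets the entry stem only at $\tau=0$.* The stem consists of the points with angle $\frac18$ modulo $1$ and radius in $[\rho(0),2]$. Let $\tau>0$ and $\theta(\tau)=\frac18+i$ with $i\in\mathbb Z$. We must show that $h(\tau)<h(0)=-\frac18$. Since $\theta\ge-\frac18$, we have $i\ge0$.

- If $i\ge1$, then $h(\tau)\le\frac14-\frac98<-\frac18$.
- If $i=0$, then $\tau>L$ by Observation 3.4(1). Since $\theta\ge g-\frac18$ on $[L,K]$, this forces $g=0$. So $\eta(\tau)=-\frac14$ and $h(\tau)=-\frac38$.

*The coil meets the exit stem only at $\tau=K$.* Let $\tau<K$ and $\theta(\tau)=\theta(K)+i$ with $i\in\mathbb Z$. We must show that $h(\tau)<h(K)$. We have $\theta\ge-\frac18$ when $g=0$ and $\theta\ge\frac18$ when $g=1$, so $i\ge0$ in both cases.

- If $i\ge1$, then $h(\tau)-h(K)\le\frac14-1<0$.
- If $i=0$, then $\tau<L$, because $\theta$ is strictly decreasing on $[L,K]$. Thus $g-\frac18=\theta(\tau)\ge\frac18$, which forces $g=1$. So $\eta(\tau)<\frac14=\eta(K)$, and $h(\tau)<h(K)$.

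The two stems lie on different rays from the origin, so $\beta^w$ is a detour.

The angle increases by $g-\frac14$ along $\beta^w$, and by $\frac14$ on the way back along the top of $Q$. Hence $\hat\beta^w$ has winding number $g$ about the origin. ∎

**Lemma 3.6.** *The sequence in Construction 3.1(5) is feasible.*

*Proof.* The Lipschitz bound is Observation 3.4(4). To evaluate $\beta_k(t)$ to within $2^{-r}$, distinguish two cases.

Suppose that $r\le N_k$. By Observation 3.4(3),
$$|\beta_k(t)-\beta^0(t)|\le 2^{-N_k-1},$$
so we may output $\beta^0(t)$. On the coil this is $e(\theta(\tau))$, which depends only on $\theta(\tau)$ modulo $1$. For each integer $j$, the value $\theta(j)$ modulo $1$ is known in advance: it is $\frac18$ for $j=0$, $-\frac18$ for $j=K$, and $0$ otherwise. The increment $\theta(j+1)-\theta(j)$ is $\frac78$, $1$, $-1$, $-\frac98$, or a single value $\varepsilon(k,i)$, according to the position of $j$. Thus $\beta^0(t)$ is computed exactly with at most one evaluation of $\varepsilon$.

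Suppose that $r>N_k$. We compute all the values $\varepsilon(k,j)$, of which there are fewer than $r$, and their partial sums. The width $w$ has $O(r)$ bits. So $\beta_k(t)$ is computed exactly by rational arithmetic in polynomial time. ∎

**Lemma 3.7.** *$\mathbf\Gamma$ is polynomial time computable as a pointset.*

*Proof.* Given $z$ and $r$, form a set $\Gamma'$ by changing $\mathbf\Gamma$ as follows.

- If $\ell_k<2^{-r}$, replace the $k$th detour by the top side of its box.
- If $\ell_k\ge2^{-r}$ and $N_k\ge r$, replace it by the image under $\Phi_k$ of the six segments in Observation 3.4(5).
- Keep the other detours.

The Hausdorff distance between $\Gamma'$ and $\mathbf\Gamma$ is at most $2^{-r-2}$. It therefore suffices to output $1$ exactly when $d(z,\Gamma')\le\frac32\,2^{-r}$.

Only a bounded number of intervals $I_k$ of length at least $2^{-r}$ come within $2^{1-r}$ of the first coordinate of $z$, and they are found by taking reciprocals. A detour that was kept has $N_k<r$. It consists of $O(r)$ arcs, each parametrized by rational polynomials of degree at most $2$, and we can list these arcs in polynomial time. Thus the part of $\Gamma'$ near $z$ is covered by an explicit list of $O(r)$ such arcs of $\Gamma'$. For each arc, the comparison with $\frac32\,2^{-r}$ is a fixed-size system of quadratic inequalities in one variable, which is decidable in polynomial time. ∎

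*Proof of Theorem 3.2.* By Lemmas 3.5 and 3.6, the $\beta_k$ form a feasible sequence of detours, so Lemma 3.3 gives part 1. Lemma 3.7 is part 2. Since $z_k=\Phi_k(0)$, part 3 follows from Lemmas 3.3 and 3.5. ∎

## 4 SPP-Completeness of Membership

We now show that the main theorem is optimal and derive the characterizations stated in the introduction.

**Lemma 4.1.** *For every polynomial time Jordan curve $\Gamma$ with inside $S$, there is a function $W\in\mathrm{GapP}$ such that, for each legal pair, $W(z,n)=1$ if $z\in S$ and $W(z,n)=0$ otherwise. The same holds for the uniform problem.*

*Proof.* Let $\gamma$ parametrize $\Gamma$ with modulus $q$. Divide the parameter interval into $J$ equal steps of length at most $2^{-q(n+2)}$, where $\log J$ is polynomial in $n$. Let $v_j$ be the computed $2^{-n-2}$-approximation of $\gamma$ at the $j$th division point, with $v_J=v_0$. Let $P$ be the closed polygon through these vertices, parametrized linearly on each step. Then $|P(t)-\gamma(t)|\le2^{-n-1}$ for all $t$. If $(z,n)$ is legal, the linear homotopy from $\gamma$ to $P$ avoids $z$, so the two curves have the same winding number about $z$.

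Let $\kappa_j=1$ if the $j$th edge starts strictly below the horizontal line through $z$, ends on or above it, and meets it to the right of $z$. Let $\kappa_j=-1$ if the reversed edge does so, and let $\kappa_j=0$ otherwise. Each $\kappa_j$ is computable in polynomial time, and $\sum_j\kappa_j$ is the winding number of $P$ about $z$. Put
$$W=\Bigl(\sum_j\kappa_j\Bigr)^2 .$$
In the uniform case, run the given program for its promised number of steps, using a default value if it fails to answer. ∎

**Theorem 4.2.**

1. *A language reduces to $\mathrm{MEM}(\Gamma)$ for some polynomial time Jordan curve $\Gamma$ if and only if it is in $\mathrm{SPP}$. For languages in $\mathrm{SPP}$, a many-one reduction suffices.*
2. *The uniform membership problem is complete for $\mathrm{prSPP}$ under polynomial time many-one reductions.*

*Proof.* 1. If $A\in\mathrm{SPP}$, then $k\mapsto(z_k,\log_2(2/s_k))$ is a many-one reduction by Theorem 3.2.

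For the converse we adapt the lowness argument of [6]. Suppose that $A$ reduces to $\mathrm{MEM}(\Gamma)$. By clocking the machine and padding with a fixed legal query, we may assume that on input $k$ it asks exactly $u$ queries whatever answers it receives, where $u$ is polynomial in $|k|$. For $\alpha\in\{0,1\}^u$, let $y_1^\alpha,\dots,y_u^\alpha$ be the queries asked when the answers are $\alpha$. With $W$ as in Lemma 4.1, define
$$G(k)=\sum_{\alpha\text{ leading to acceptance}}\ \prod_{i=1}^u\Bigl(\alpha_iW(y_i^\alpha)+(1-\alpha_i)\bigl(1-W(y_i^\alpha)\bigr)\Bigr).$$
Then $G\in\mathrm{GapP}$. For the true sequence of answers the product is $1$. For any other $\alpha$, consider the first position at which it differs from the true sequence. The query at that position is legal, so its factor is $0$. Hence $G$ is the characteristic function of $A$.

2. The problem is in $\mathrm{prSPP}$ by Lemma 4.1. Let a problem in $\mathrm{prSPP}$ be given by a function $g$ of the form (2.1). Map $k$ to a program for the Jordan curve $\hat\beta_k$, with $\beta_k$ as in Construction 3.1(5), together with $z=0$ and $n=1$.

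Choose $c$ polynomial in $|k|$ and large enough to bound $\log_2(200N_k)$ and the time needed to evaluate $\varepsilon(k,j)$. The algorithm of Lemma 3.6 makes at most $r+1$ such evaluations, and it does rational arithmetic on numbers with $O(c+r+\mathrm{size}(t))$ bits. So the required bounds hold with an absolute exponent $D$. If $g(k)\in\{0,1\}$, Lemma 3.5 shows that the instance satisfies the promise and has answer $g(k)$. ∎

**Theorem 4.3.**

1. *$\mathrm{P}=\mathrm{SPP}$ if and only if every polynomial time Jordan domain whose boundary is polynomial time computable as a pointset is P-recognizable.*
2. *$\mathrm{P}=\mathrm{NP}=\mathrm{SPP}$ if and only if the closure of every polynomial time Jordan domain is polynomial time computable as a pointset.*

*Proof.* 1. The "if" direction is Theorem 3.2. For the other direction, let $\Gamma$ have a polynomial time pixel test. Define $W'(z,n)=0$ if the test outputs $1$ on $(z,n+1)$, and $W'(z,n)=W(z,n+1)$ otherwise. In the second case the pair $(z,n+1)$ is legal. So $W'$ is a $\mathrm{GapP}$ function that takes only the values $0$ and $1$, and it defines a language in $\mathrm{SPP}$. If $(z,n)$ is legal, the test outputs $0$, so this language answers $\mathrm{MEM}(\Gamma)$ correctly.

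2. Assume that $\mathrm{P}=\mathrm{NP}=\mathrm{SPP}$. Take the polygon of Lemma 4.1 with $n=r+1$. Whether some vertex is within $\frac32\,2^{-r}$ of $z$ is an $\mathrm{NP}$ question, and its answer is a pixel test for $\Gamma$. By part 1, $S$ is P-recognizable. To test $(z,r)$ for $\overline S$, output $1$ if the test for $\Gamma$ does so. Otherwise $(z,r)$ is legal, and we output $1$ exactly when $z\in S$.

Conversely, a pixel test for $\overline S$ at precision $n+1$ answers the legal pair $(z,n)$. So the assumption gives $\mathrm{P}=\mathrm{SPP}$ by Theorem 3.2.

To obtain $\mathrm{P}=\mathrm{NP}$ we use spikes, as in the treatment of distances in [4]. Let $A\in\mathrm{NP}$ have candidate witnesses $1,\dots,N_k$ on input $k$. Let $\beta_k$ run from $(-2,2)$ to $(-1,1)$, along height $1$ to $(1,1)$, and then to $(2,2)$, with the following change. Divide the horizontal range $[-\frac14,\frac14]$ into $N_k$ equal parts. Over the $j$th part, make a V-shaped dip to height $0$ if $j$ is a witness.

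This sequence is feasible. For the inside $S$ of its assembly, $d(z_k,\overline S)\le s_k/4$ if $k\in A$, and $d(z_k,\overline S)\ge s_k$ otherwise. One pixel test therefore decides $A$. ∎

**Corollary 4.4.** *If every problem in $\mathrm{prSPP}$ is solvable in polynomial time, in particular if $\mathrm{P}=\oplus\mathrm{P}$, then every polynomial time Jordan domain is P-recognizable. If every such domain is P-recognizable, then $\mathrm{P}=\mathrm{SPP}$.*

*Proof.* The first assertion follows from Lemma 4.1, since the parity of a $\mathrm{GapP}$ function is a $\oplus\mathrm{P}$ predicate. The second follows from Theorem 3.2. ∎

## 5 Complexity of Square Roots and Shortest Paths

This section treats two further problems about a polynomial time Jordan domain $S$ with boundary $\Gamma$. In both, the input consists of $n$ and some rational points at distance at least $2^{-n}$ from $\Gamma$, and the answer is wanted to within $2^{-n}$. We identify $\mathbb R^2$ with $\mathbb C$.

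In the *square root problem*, the points are $b\notin\overline S$ and $\zeta_0,\zeta_1\in S$. The answer is the value at $\zeta_1$ of the continuous branch of $\sqrt{(\zeta-b)/(\zeta_0-b)}$ on $S$ that equals $1$ at $\zeta_0$. The lower bound in the following theorem is due to Ko and Yu [12]. We include a proof for this formulation.

**Theorem 5.1.** *The square root problem of every polynomial time Jordan domain is solvable in polynomial time with a $\oplus\mathrm{P}$ oracle, and every language in $\oplus\mathrm{P}$ reduces to one of these problems. Hence they are all solvable in polynomial time if and only if $\mathrm{P}=\oplus\mathrm{P}$.*

*Proof.* For the upper bound we turn the choice of sign into a membership problem. The set $\overline S$ is a closed topological disk missing $b$, so it carries a continuous function $f$ with $f(\zeta)^2=\zeta-b$. This function is one-to-one, so $f(\Gamma)$ is a Jordan curve with inside $f(S)$.

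Let $\zeta\in\{\zeta_0,\zeta_1\}$ and $u^2=\zeta-b$. One of $\pm u$ is $f(\zeta)$, which is inside $f(\Gamma)$. The other is not in $f(\overline S)$, so it is outside. For $\xi\in\Gamma$ we have
$$(f(\xi)-u)(f(\xi)+u)=\xi-\zeta .$$
Thus both $u$ and $-u$ are at distance at least $2^{-\nu}$ from $f(\Gamma)$, where $\nu$ is polynomial in the input length.

Take the polygon $P$ of Lemma 4.1 at a sufficiently high polynomial precision. Continue the square root of $P-b$ along $P$, starting with the principal value, and let $u_j$ be its value at $v_j$. After replacing $f$ by $-f$ if necessary, the polygon through the $u_j$ is within $2^{-\nu-2}$ of $f\circ\gamma$.

The number $u_j$ is the principal root of $v_j-b$ times a sign. This sign is given by the parity of the number of times that the first $j$ edges of $P-b$ cross the negative real axis. So $u_j$ can be approximated in polynomial time with one $\oplus\mathrm{P}$ query.

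Now round the $u_j$ and $u$ to within $2^{-\nu-2}$. As in Lemma 4.1, $u=f(\zeta)$ if and only if the rounded polygon crosses the rightward ray from the rounded point an odd number of times. This is a predicate in $\oplus\mathrm{P}^{\oplus\mathrm{P}}=\oplus\mathrm{P}$. We thus obtain approximations of $f(\zeta_0)$ and $f(\zeta_1)$, and we output their quotient $f(\zeta_1)/f(\zeta_0)$.

For the lower bound, let $g(k)$ be a sum (2.1) with $\varepsilon\in\{0,1\}$. Define a continuous function $\varphi$ on $[\frac12,2]$ as follows. It is $0$ on $[\frac32,2]$. As $\rho$ decreases from $\frac32$ to $1$ in $N_k$ equal steps, $\varphi$ increases linearly by $\varepsilon(k,j)$ on the $j$th step. It is $g(k)$ on $[\frac12,1]$.

Let $\beta_k$ follow $\rho\,e(\varphi(\rho)+\frac18)$ from $\rho=2$ to $\rho=\frac12$, cross horizontally to $(\frac12,\frac12)$, and return along $\rho\,e(\varphi(\rho)-\frac18)$. These are detours. They form a feasible sequence, because $\varphi$ is an integer at the ends of each step.

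The origin is outside $\hat\beta_k$. The path $\rho\,e(\varphi(\rho))$ runs inside $\hat\beta_k$ from $(0,\frac74)$ to $(0,\frac34)$ and turns $g(k)$ times around the origin. In the assembly, take $b$, $\zeta_0$, $\zeta_1$ to be the images under $\Phi_k$ of the origin, $(0,\frac74)$, and $(0,\frac34)$. They are at distance at least $s_k/4$ from the curve, and the answer is $(-1)^{g(k)}\sqrt{3/7}$. ∎

In the *geodesic problem*, the points are $\zeta_0,\zeta_1\in S$. The answer is the infimum of the lengths of paths in $S$ that join them. Only the endpoints are required to keep away from $\Gamma$. Shortest paths in this model were studied in [5, 11]. Here we use the running time device of [8] at full strength.

**Theorem 5.2.** *Every decidable language reduces in polynomial time to the geodesic problem of some polynomial time Jordan domain. Hence no computable time bound holds for all of these problems.*

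*Proof.* Let a machine decide $A$ in $T(k)$ steps on input $k$, and put $w=2^{-T(k)-4}$. Let $\beta_k$ be the polygonal path with vertices
$$(-2,2),\ \lambda_1,\dots,\lambda_6,\ (-1,-1),\ (1,-1),\ \mu_6,\dots,\mu_1,\ (2,2),$$
with equal time spent on each edge, where the $\lambda_i$ and $\mu_i$ are as follows.

| | $i=1$ | $2$ | $3$ | $4$ | $5$ | $6$ |
|---|---|---|---|---|---|---|
| $\lambda_i$, $k\notin A$ | $(0,1)$ | $(0,\frac14)$ | $(-w,\frac14)$ | $(-w,\frac34)$ | $(-2w,\frac34)$ | $(-2w,0)$ |
| $\mu_i$, $k\notin A$ | $(w,1)$ | $(w,\frac14)$ | $(2w,\frac14)$ | $(2w,\frac34)$ | $(3w,\frac34)$ | $(3w,0)$ |
| $\lambda_i$, $k\in A$ | $(0,1)$ | $(0,\frac14-w)$ | $(3w,\frac14-w)$ | $(3w,\frac34)$ | $(4w,\frac34)$ | $(4w,0)$ |
| $\mu_i$, $k\in A$ | $(w,1)$ | $(w,\frac14)$ | $(2w,\frac14)$ | $(2w,\frac34+w)$ | $(5w,\frac34+w)$ | $(5w,0)$ |

In both cases $\beta_k$ is a detour that encloses two rooms joined by a narrow corridor. Each wall of the corridor is a zigzag. The two zigzags fold away from each other if $k\notin A$, and they are nested if $k\in A$.

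Setting $w=0$ gives the same path in both cases, and this path is within $5w$ of $\beta_k$. To evaluate $\beta_k$ at precision $r$, run the machine for $r$ steps. If it halts, use the table. Otherwise $5w<2^{-r}$, and we use the path with $w=0$. So the sequence is feasible.

Let $S$ be the inside of the assembly, and let $\zeta_0=\Phi_k(0,\frac32)$ and $\zeta_1=\Phi_k(0,-\frac12)$. These points lie in $S$ at distance at least $s_k/8$ from its boundary. We describe paths in the coordinates of $Q$.

If $k\notin A$, the vertical segment with first coordinate $w/2$ runs through the corridor. So the geodesic distance is at most $(2+w)s_k$.

If $k\in A$, consider the crosscuts
$$C_1=\{w\}\times[\tfrac14-w,\tfrac14],\qquad C_2=\{3w\}\times[\tfrac34,\tfrac34+w].$$
The first separates $\zeta_0$ from $\zeta_1$ in $S$, and the second separates $C_1$ from $\zeta_1$. So every path in $S$ from $\zeta_0$ to $\zeta_1$ descends to height at most $\frac14$, then climbs to height at least $\frac34$, and then descends to height $-\frac12$. Its length is at least $(\frac54+\frac12+\frac54)s_k=3s_k$.

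An approximation to within $s_k/8$ therefore decides whether $k\in A$. The last assertion follows from the time hierarchy theorem. ∎

## 6 Conclusion

Theorem 4.2 determines the complexity of membership, both for the languages reducible to fixed curves and for curves given as input. One distinction remains. For a fixed curve with no pixel test, the legality of a query may itself be hard to decide. For this reason Corollary 4.4 only places the statement that *all* polynomial time Jordan domains are P-recognizable between the collapse of $\mathrm{prSPP}$ and the collapse of $\mathrm{SPP}$. Theorem 4.3 removes the distinction when the curve can be drawn, and in particular when $\mathrm{P}=\mathrm{NP}$. We have not removed it in general.

**Question.** Does $\mathrm{P}=\mathrm{SPP}$, with no further hypothesis, imply that every polynomial time Jordan domain is P-recognizable?
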